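\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\db}[1]{\mathopen{\{\!\!\{}#1\mathclose{\}\!\!\}}}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cV}{\mathcal V}
\newcommand{\cS}{\mathcal S}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fz}{\mathfrak z}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Mat}{Mat}

\begin{document}
\title[Poisson extensions of modified double brackets]{Poisson Extensions of Modified Double Poisson Brackets}
\author{Claude}
\date{Autonomous unpublished manuscript}
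\begin{abstract}
A modified double Poisson bracket induces a Poisson bracket on the invariant functions of a representation space, together with a Lie action on all functions. For free algebras, group algebras of free groups and more general localizations, we prove that in every dimension $N$ both are restrictions of a $GL_N$-invariant Poisson bracket on the whole field of rational functions. The weak skew-symmetry axiom is not needed. We show by examples that poles cannot be avoided, and that the statement fails for general finitely generated algebras.
\end{abstract}
\maketitle

\section{Introduction}

A structure on an associative algebra $\cA$ is regarded as geometric if it induces a familiar one on all the schemes
\[
\cV=\Rep_N(\cA)=\Hom(\cA,\Mat_N(\C)).
\]
The double Poisson brackets of M.~Van~den~Bergh \cite{V} induce $GL_N$-invariant Poisson brackets on $\cV$. The more general $H_0$-Poisson structures of W.~Crawley-Boevey \cite{CB} induce Poisson brackets on the quotient $\cV/\!/GL_N$.

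Modified double Poisson brackets, introduced by S.~Arthamonov \cite{A}, lie between these two notions. The main result of \cite[Section 3]{A} is that they give a Poisson bracket on invariant functions and a Lie action of invariant functions on all functions. The induced operation is in general neither skew-symmetric nor subject to the Jacobi identity on $\cV$ itself. Families of examples on free algebras were constructed by M.~Goncharov and V.~Gubarev \cite{GG} and by M.~Fairon \cite{Fa}, and a finite-dimensional algebra was treated in \cite{SH}. These papers also obtain Poisson brackets only on the quotient. A Poisson bracket on $\cV$ is available in special cases. For instance, the Kontsevich system is governed by a double quasi-Poisson bracket (see \cite{AF}), and a quasi-Poisson structure can be made Poisson by a constant or dynamical $r$-matrix \cite{FR,AKM,BFP}.

In this note we prove that, birationally, the conclusion of Van den Bergh's theorem holds for \emph{all} modified double Poisson brackets on free algebras and on their localizations that have a one-dimensional representation (Theorem \ref{thm:main}). The operations of \cite{A} are restrictions of one invariant Poisson bracket on the field of rational functions on $\cV$. There is no restriction on $N$ or on the degree of the double bracket, and one of the axioms of \cite{A} may be dropped.

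In Section \ref{sec:bivectors} we use the poly-vector fields of \cite{V} to reduce the Jacobiator to one of two normal forms. In Section \ref{sec:poisson} we correct the resulting bi-vector on a cross-section. This step is modelled on the cross-section theorem of \cite[Section 8]{AKM}, but we have no moment map and use the action of Casimir functions in its place.

Finally, in Section \ref{sec:examples} we disprove the two natural strengthenings of Theorem \ref{thm:main}. A cubic bracket on $\C\langle x,y\rangle$ has no regular Poisson extension for any $N\geq2$, and a bracket on $\Mat_3(\C[z])$ has not even a rational one for $N=3$.

\section{Modified double Poisson bracket}

All algebras are unital and over $\C$. We write $u=u'\otimes u''$ for elements of a tensor square.

\begin{definition}[\cite{A}]
A linear map $\db{\,,}:\cA\otimes\cA\to\cA\otimes\cA$ is a biderivation if
\begin{align*}
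\db{a,bc}&=(b\otimes1)\db{a,c}+\db{a,b}(1\otimes c),\\
\db{ab,c}&=(1\otimes a)\db{b,c}+\db{a,c}(b\otimes1).
\end{align*}
It is a modified double Poisson bracket if $\{a,b\}:=\db{a,b}'\db{a,b}''$ satisfies
\begin{align}
&\{a,\{b,c\}\}-\{b,\{a,c\}\}=\{\{a,b\},c\},\label{eq:jacobi}\\
&\{a,b\}+\{b,a\}\in[\cA,\cA].\label{eq:skew}
\end{align}
\end{definition}

Suppose that $\cV$ is an irreducible variety. Let $\C_\cV$ be its field of rational functions and $\C_\cV^{inv}$ the subfield of $GL_N$-invariants. A biderivation of $\cA$ induces a biderivation of $\C_\cV$ by
\[
\{a_{ij},b_{kl}\}^\cV=\db{a,b}'_{kj}\db{a,b}''_{il}.
\]
In particular $\{\tr a,b_{kl}\}^\cV=\{a,b\}_{kl}$.

\begin{definition}
A \textbf{Poisson extension} is a Poisson bracket on $\C_\cV$ that coincides with $\{\,,\}^\cV$ on $\C_\cV^{inv}\otimes\C_\cV$. It is regular if it preserves $\C[\cV]$.
\end{definition}

We call $\cA$ a \emph{localized free algebra} if it is obtained from $\C\langle x_1,\dots,x_d\rangle$, $d\geq2$, by inverting finitely many square matrices (possibly none), and has a one-dimensional representation. Group algebras of free groups are examples. For such $\cA$ the scheme $\cV$ is a dense open subset of $\Mat_N^d$.

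\begin{theorem}\label{thm:main}
Let $\db{\,,}$ be a biderivation of a localized free algebra that satisfies \eqref{eq:jacobi}. Then for every $N\geq1$ it has a $GL_N$-invariant Poisson extension.
\end{theorem}

We keep these hypotheses until the end of Section \ref{sec:poisson}. Identify a tuple of matrices $\alpha=(\alpha_i)$ with the covector $\sum\tr(\alpha_i\,dx_i)$. Then $\{\,,\}^\cV$ is the bilinear form
\[
Q(\alpha,\beta)=\sum_{i,j}\tr\big(\db{x_i,x_j}'\,\alpha_i\,\db{x_i,x_j}''\,\beta_j\big).
\]
For invariant $f$ put $H_f=Q(df,\cdot)$. The value of $\alpha$ on the infinitesimal conjugation $([\zeta,x_i])_i$ is $\tr(\zeta E(\alpha))$, where
\[
E(\alpha)=\sum_i[x_i,\alpha_i].
\]
We call $\alpha$ \emph{horizontal} if $E(\alpha)=0$. Points of $\cV$ that are simple modules form a principal $PGL_N$-bundle over a smooth variety, and polynomial invariants are generated by traces \cite{P}. So the horizontal covectors at a simple point are exactly the differentials $d\tr a$.

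The next lemma replaces \eqref{eq:skew}. It adapts an observation of J.~Grabowski and G.~Marmo \cite{GM} about brackets on manifolds.

\begin{lemma}\label{lem:skew}
At every simple point, $Q$ is skew-symmetric on horizontal covectors.
\end{lemma}
\begin{proof}
Let $\alpha=d\tr a$ at a simple point $v$. The evaluation $\cA\to\Mat_N$ at $v$ is onto. Subtracting from $a$ a constant and some commutators, we may assume $a(v)=0$. Choose $e_{kl}\in\cA$ that evaluate to the matrix units, and put $b=a+\sum e_{kl}\,a\,e_{lk}\,a$. Then $\tr b=\tr a+(\tr a)^2$ up to terms of order three at $v$. Hence the functions $h_a=\tr\{a,a\}=Q(d\tr a,d\tr a)$ and $h_b=\tr\{b,b\}$ satisfy
\[
dh_b-dh_a=4Q(\alpha,\alpha)\,\alpha\qquad\text{at }v.
\]
By \eqref{eq:jacobi} we have $\{\{a,a\},a\}=\{\{b,b\},a\}=0$, so $Q(dh_a,\alpha)=Q(dh_b,\alpha)=0$. Therefore $Q(\alpha,\alpha)^2=0$.
\end{proof}

In a free algebra, an element that is traceless in all representations lies in $[\cA,\cA]$. So in that case \eqref{eq:skew} is a consequence of \eqref{eq:jacobi}.

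\section{Modified double Poisson bi-vectors}\label{sec:bivectors}

\subsection{Poly-vector fields}
Shift the generators so that $x=0$ is a representation of $\cA$. If $\cA$ is free, put $A=\cA$. Otherwise let $A$ be the algebra of rational series in $x_1,\dots,x_d$, that is, of the series $\lambda(1-\sum M_ix_i)^{-1}\rho$ with a constant row $\lambda$, matrices $M_i$ and column $\rho$. A square matrix over this algebra with invertible constant term is invertible \cite{BR}, so $\cA$ maps to $A$. We regard $\db{x_i,x_j}$ as elements of $A\otimes A$.

In both cases $A$ is a domain, and its elements define rational matrix functions regular at $0$. The double derivative $D_i$, which sends a word $w$ to $\sum_{w=ux_iv}u\otimes v$, maps $A$ to the algebraic tensor product $A\otimes A$. In particular, $A$ is stable under keeping only the words with a given first (or last) letter and deleting that letter.

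Let $\cD=\bigoplus\cD_m$ be obtained from $A$ by freely adjoining $\theta_1,\dots,\theta_d$ of degree $1$. ``Degree'' refers to this grading, ``homogeneous'' refers to word length, and commutators are graded. For $u\in\cD_m$, we write $u(\alpha^1,\dots,\alpha^m)$ for the result of substituting $\alpha^k$ for the $k$-th letter $\theta$ from the left. We write $\tr u$ for the image of $u$ in formal series of cyclic words, which are rotated with the Koszul sign rule.

Reading $(\theta_i)_{kl}$ as $\partial/\partial(x_i)_{lk}$ turns $\tr u$ into an invariant rational poly-vector field on $\cV$. We recall the calculus of \cite{V}. Each $u\in\tr\cD$ defines a derivation $\partial_u$ of $\cD$, which sends $x_j$ and $\theta_j$ to the cyclic derivatives of $u$ in $\theta_j$ and $x_j$, up to sign. The formula $[u,\tr w]=\tr\partial_uw$ is a graded Lie bracket, $u\mapsto\partial_u$ is a Lie homomorphism, and on $\cV$ these operations become the Schouten bracket. Every $\partial_u$ annihilates
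\[
E=\sum_i[x_i,\theta_i].
\]
Put $I=\cD E\cD$ and $B=\cD/I=\bigoplus B_m$, so that $B_0=A$. Part (a) of the next lemma is a familiar property of preprojective relations; compare \cite{EG}.

\begin{lemma}\label{lem:normal}
\begin{itemize}
\item[(a)] The algebra $B$ embeds in its completion $\widehat B$ by word length. The map $b_0\otimes\dots\otimes b_m\mapsto b_0Eb_1\cdots Eb_m$ is a bijection $B^{\otimes(m+1)}\to I^m/I^{m+1}$.
\item[(b)] An element of $I^m/I^{m+1}$ of positive degree that commutes with $x_1$ and $x_2$ is zero.
\item[(c)] If $X\in\widehat B_1$ and $[X,x_1],[X,x_2]\in B_1$, then $X\in B_1$.
\end{itemize}
\end{lemma}
\begin{proof}
Treat $E$ as a new letter and use the rewriting rule
\[
x_1\theta_1\ \to\ \theta_1x_1-\sum_{i>1}[x_i,\theta_i]+E.
\]
There are no overlaps. By the diamond lemma, the \emph{normal} words in $x,\theta,E$, those without a subword $x_1\theta_1$, form a basis of $\C\langle x,\theta\rangle$. The rule is homogeneous if $E$ has length two, and it never removes an $E$. This proves (a) for polynomials, and its completed version for formal series.

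For rational series it now suffices to show that every element of $\cD$ is congruent modulo $I$ to an element of $\cD$ without subwords $x_1\theta_1$. The matrix $R=(1-\sum M_ix_i)^{-1}$ satisfies
\[
R=\Big(1+\sum_{i>1}RM_ix_i\Big)(1-M_1x_1)^{-1}.
\]
So every element of $A$ is a finite sum of products $a\,f(x_1)$, where no word of $a\in A$ ends in $x_1$. Moreover
\[
f(x_1)\theta_1\equiv\theta_1f(x_1)-\sum_{i>1}(D_1f)'\,[x_i,\theta_i]\,(D_1f)''\pmod I .
\]
Apply this to the letters $\theta$ from left to right. This proves (a).

For (b) and (c), write the given element in normal form as $X=x_2X'+X''$, where no word of $X''$ begins with $x_2$. The series $[X,x_2]$ is normal, and $X''x_2$ is its part not beginning with $x_2$. Hence $X''=0$ in (b), while in (c) $X''$ lies in $\cD_1$ and can be subtracted. Once $X''=0$, the series $[X,x_1]$ is normal too, and $Xx_1$ is its part beginning with $x_2$. Both claims follow.
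\end{proof}

For $u=\sum\tr(Ew_1\cdots Ew_m)\in\tr I^m$, let $\Theta(u)\in I^{m-1}$ be the cyclic derivative in $E$: rotate each displayed $E$ to the last place and delete it. For a constant matrix $\zeta$, the field $\tr(\zeta E)$ is the infinitesimal conjugation by $\zeta$. So the Leibniz rule gives
\begin{equation}\label{eq:theta}
\partial_uw\equiv[\Theta(u),w]\pmod{I^m},\qquad w\in\cD .
\end{equation}
If $u$ has degree at least two, Lemma \ref{lem:normal}(b) shows that $\Theta(u)$ modulo $I^m$ depends only on $u$ modulo $\tr I^{m+1}$.

\subsection{Identities on horizontal covectors}

\begin{lemma}\label{lem:detect}
Below, $\alpha$ and $\beta$ range over all horizontal covectors at simple points near $0$, in all dimensions.
\begin{itemize}
\item[(a)] If $U_1,\dots,U_d\in\cD_1$ and $\sum_j\tr(U_j(\alpha)\beta_j)=0$, then there is $X\in\cD_1$ with $U_j\equiv[X,x_j]\pmod I$ for all $j$.
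\item[(b)] If $U\in\cD_2$ and $U(\alpha,\beta)=U(\beta,\alpha)$, then $U\in I$.
\end{itemize}
\end{lemma}
\begin{proof}
Rescaling $x$ shows that the homogeneous components satisfy the same hypotheses. By Lemma \ref{lem:normal}(a),(c) we may assume that $U_j$ and $U$ are polynomials. Fix a large $n$.

\emph{Step 1.} Let $v$ be the direct sum of two or three pairwise non-isomorphic simple modules of dimension $n$, and put $m=\dim v$. We claim that the hypothesis holds at $v$. The variety of triples $(x,\alpha,\beta)$ with $E(\alpha)=E(\beta)=0$ is cut out by $2(m^2-1)$ equations. Near $v$ we have $\dim\operatorname{End}(x)\leq3$, so its fibres exceed the expected dimension by at most $4$. Modules with a submodule of dimension $r$, $0<r<m$, have codimension at least $(d-1)r(m-r)\geq m-1>4$. So no component through a point over $v$ lies over the non-simple locus, and the claim follows by continuity.

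Let $\mathcal Y$ be the scheme of $n$-dimensional modules $W_1,W_2,W_3$ together with $\alpha\in\Hom_\C(W_2,W_1)^d$ and $\beta\in\Hom_\C(W_3,W_2)^d$, defined by the $2n^2$ equations $E(\alpha)=E(\beta)=0$. In case (a) we identify $W_3$ with $W_1$. In case (b), $U(\beta,\alpha)$ vanishes on $W_1\oplus W_2\oplus W_3$ because of its block form. Thus $\sum\tr(U_j(\alpha)\beta_j)$, respectively $U(\alpha,\beta)$, vanishes on $\mathcal Y$ when the modules are generic.

\emph{Step 2.} We show that $\mathcal Y$ is reduced and irreducible. Over given modules its fibre exceeds the expected dimension by $h_1+h_2$, where $h_k=\dim\Hom_{\C\langle x\rangle}(W_k,W_{k+1})$. Let $Z$ be an irreducible locally closed set of pairs of modules on which the space of homomorphisms has constant dimension $h>0$. Let $r$ be the generic rank of these homomorphisms, and let $\delta=r(2n-r)$ be the dimension of the variety of matrices of rank at most $r$. Being intertwined by a fixed matrix of rank $r$ imposes $d\delta$ independent conditions on a pair of modules. Hence
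\[
\operatorname{codim}Z\geq h+(d-1)\delta .
\]
Now $h<\delta$, unless $h=\delta=n^2$. In that case the two modules are equal and scalar, and $\operatorname{codim}Z\geq2dn^2-d>2n^2$. So always $\operatorname{codim}Z>2h$.

Since $2\max(h_1,h_2)\geq h_1+h_2$, the part of $\mathcal Y$ where $h_1+h_2>0$ has less than the expected dimension. The rest is a vector bundle over an irreducible base, cut out transversally. So $\mathcal Y$ is an irreducible, generically reduced complete intersection, and is therefore reduced.

\emph{Step 3.} Put $F=\sum\tr(U_j(\alpha)\beta_j)$ in case (a). In case (b) put $F=\tr(U(\alpha,\beta)\gamma)$, with a new matrix variable $\gamma:W_1\to W_3$. By Steps 1 and 2, $F$ lies in the ideal generated by the entries of $E(\alpha)$ and $E(\beta)$. Averaging over $\prod GL(W_k)$ gives
\[
F=\tr(E(\alpha)\Gamma_1)+\tr(E(\beta)\Gamma_2)
\]
with polynomial covariants $\Gamma_1,\Gamma_2$. We keep only the components of the appropriate degree in each of $x,\alpha,\beta,\gamma$.

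Covariants of a quiver are sums of paths multiplied by traces of closed paths \cite{LP}. Here $\alpha,\beta$ (and $\gamma$) form a single cycle and each occurs once, so the trace factors involve only $x$. When $n$ exceeds the polynomial degree, there are no relations among traces of distinct cyclic paths \cite{P}. We may therefore discard all terms with additional trace factors. What remains is an identity of cyclic words. In case (b) it says that $U\in I$. In case (a) it gives the assertion, because $\tr(X(\alpha)E(\beta))=\sum_j\tr([X(\alpha),x_j]\beta_j)$.
\end{proof}

\subsection{Normal form of the Jacobiator}
Following \cite{A}, we call $c\in A$ a \emph{right Casimir} if it is constant along all the fields $H_f$.

\begin{theorem}\label{thm:form}
There is $\pi\in\tr\cD_2$ whose bi-vector field $P$ satisfies $P(\alpha,\cdot)=Q(\alpha,\cdot)$ for horizontal $\alpha$, and for which $J=\frac12[\pi,\pi]$ has one of the following forms:
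\begin{itemize}
\item[(A)] $J=\sum\tr(Ec_1Ec_2Ec_3)$, a finite sum in which all $c_i$ are right Casimirs;
\item[(B)] $J=\tr(E^2Y)$ with $Y\in\cD_1$.
\end{itemize}
\end{theorem}
\begin{proof}
\emph{Step 1: skew-symmetry.} By Lemmas \ref{lem:skew} and \ref{lem:detect}(a), there are $X',X''\in\cD_1$ with
\[
Q(\alpha,\beta)+Q(\beta,\alpha)=\tr(X'(\alpha)E(\beta))+\tr(E(\alpha)X''(\beta))
\]
for all covectors. The left side is symmetric, so we may replace both $X'$ and $X''$ by their average $X$. Then $P(\alpha,\beta)=Q(\alpha,\beta)-\tr(E(\alpha)X(\beta))$ is skew-symmetric and comes from some $\pi\in\tr\cD_2$. Put $\partial=\partial_\pi$. Then $\partial^2=\partial_J$ and $[\pi,J]=0$.

\emph{Step 2: $J\in\tr I^2$.} By \eqref{eq:jacobi}, the Jacobiator of $P$ vanishes when two of its arguments are traces. So Lemma \ref{lem:detect}(b) gives $\partial_Jx_j\in I$. Euler's identity in the letters $\theta$ then gives $J=\tr(uE)$ with $u\in\cD_2$. By \eqref{eq:theta} we have $[u,x_j]\in I$, and so $u\in I$ by Lemma \ref{lem:normal}(b). Thus
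\[
J=\sum\tr(EaEY),\qquad \Theta(J)=\sum(aEY+YEa),\qquad a\in A,\ Y\in\cD_1 .
\]
The class of $J$ modulo $\tr I^3$ is equivalent to the tensor $t=\sum a\otimes Y\in A\otimes B_1$.

The derivation $\partial$ preserves $I$ and acts on $B$. Let $C$ be the kernel of $\partial:A\to B_1$. Its elements are right Casimirs, since $H_f(c)=\pm(\partial c)(df)$.

We are free to subtract from $\pi$ an element $\sigma=\sum\tr(EpEq)$ with $p,q\in A$. This changes neither $P(\alpha,\cdot)$ for horizontal $\alpha$ nor the action of $\partial$ on $B$. Since $[\sigma,\sigma]\in\tr I^3$, it subtracts from $t$ the tensor
\begin{equation}\label{eq:twist}
\sum(p\otimes\partial q-q\otimes\partial p).
\end{equation}

\emph{Step 3: the first Bianchi identity.} The derivations $\partial$ and $\partial_J$ commute. By \eqref{eq:theta}, $[\partial\Theta(J),w]\in I^2$ for all $w$, so $\partial\Theta(J)\in I^2$ by Lemma \ref{lem:normal}(b). Its components in $B_0\otimes B_2$ and $B_1\otimes B_1$ give
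\begin{equation}\label{eq:bianchi}
\sum a\otimes\partial Y=0,\qquad \sum(\partial a\otimes Y+Y\otimes\partial a)=0 .
\end{equation}
So $(\partial\otimes1)t$ is an antisymmetric element of $\partial A\otimes B_1$, and hence has the form $\sum(\partial p\otimes\partial q-\partial q\otimes\partial p)$. After subtracting \eqref{eq:twist}, we may assume $t\in C\otimes B_1$.

\emph{Step 4: the dichotomy.} If $C=\C$, then $t=1\otimes Y$, and $\partial Y\in I$ by \eqref{eq:bianchi}.

Otherwise take a non-constant $c\in C$ and write $\partial c=\sum pEq$ with $p,q\in A$. The component in $B_0\otimes B_1$ of the congruence $\partial^2c\equiv[\Theta(J),c]\pmod{I^2}$ reads
\[
\sum(ca\otimes Y-a\otimes Yc)=\sum p\otimes\partial q .
\]
Right multiplication by $c$ preserves $\partial A\subset B_1$. So the image $\bar t$ of $t$ in $C\otimes(B_1/\partial A)$ satisfies $(c\otimes1)\bar t=\bar t(1\otimes c)$. The left factors of a shortest expression for $\bar t$ then span a finite-dimensional subspace of $A$ stable under multiplication by $c$. As $A$ is a domain and $c$ is not constant, there is no eigenvector, and $\bar t=0$. Thus $t=\sum c_k\otimes\partial b_k$ with $c_k\in C$. This has the form \eqref{eq:twist}, so we may assume $t=0$.

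\emph{Step 5: the second Bianchi identity.} We have reached
\[
J=\tr(E^2Y)+\sum\tr(Ea_1Ea_2Ea_3),
\]
where $\partial Y\in I$, and $Y=0$ if $C\neq\C$. We may take $\phi=\sum a_1\otimes a_2\otimes a_3\in A^{\otimes3}$ cyclically symmetric. Write $\partial Y=\sum(pEY'+Y''Eq)$ with $p,q\in A$ and $Y',Y''\in\cD_1$. The identity $[\pi,J]=0$ becomes
\[
3\sum\tr(Ea_1Ea_2E\,\partial a_3)=\sum\tr(E^2pEY')+\sum\tr(E^2Y''Eq).
\]
Apply $\Theta$ and take the component in $B_0\otimes B_0\otimes B_1$. This gives
\begin{equation}\label{eq:phi}
3(1\otimes1\otimes\partial)\phi=\sum1\otimes p\otimes Y'\pm\sum q\otimes1\otimes Y''.
\end{equation}
If $C\neq\C$, the right side is zero. Then $\phi\in A\otimes A\otimes C$, and $\phi\in C^{\otimes3}$ by cyclic symmetry. This is (A).

If $C=\C$, then $\partial$ is injective on $A/\C$, and \eqref{eq:phi} shows that $\phi$ vanishes in $(A/\C)^{\otimes3}$. So $\phi$ is a sum of tensors with one factor equal to $1$. Each of these contributes a term $\tr(E^2aEa')$, which can be absorbed into $Y$. This is (B).
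\end{proof}

\section{Poisson brackets on the space of representations}\label{sec:poisson}

Let $P$ be as in Theorem \ref{thm:form}. For $N=1$ we have $E=0$ and $P$ is the required extension, so let $N\geq2$. Put $G=PGL_N$, and identify its Lie algebra $\fg$ and the dual space with $\mathfrak{sl}_N$. Choose a $G$-stable dense open set $\cV^\circ$ of simple points on which all the rational functions involved are regular. It is a principal $G$-bundle over a smooth variety $M$. Vectors tangent to the orbits are called vertical, and we identify them with elements of $\fg$.

In both normal forms, $[P,P]$ vanishes when two of its arguments are horizontal. So $M$ is Poisson, and $[H_f,H_g]=H_{\{f,g\}}$ for all local holomorphic functions on $M$. Shrinking $M$, we assume that its Poisson tensor has constant rank. The kernel of this tensor is then locally spanned by the differentials of holomorphic Casimir functions.

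\subsection{Cross-section}

\begin{lemma}\label{lem:blocks}
After a further shrinking, each $v\in\cV^\circ$ determines an unordered decomposition $\C^N=\bigoplus V_k$, algebraic and equivariant in $v$, with the following properties locally on $M$.
\begin{itemize}
\item[(a)] For a Casimir function $f$, the field $H_f$ is vertical, and the corresponding $\xi_f\in\fg$ is scalar on each $V_k$. For some $f$ these scalars are distinct.
\item[(b)] The projectors $g_k$ onto the $V_k$ are constant along all the fields $H_h$.
\item[(c)] Right Casimirs preserve each $V_k$.
\end{itemize}
\end{lemma}
\begin{proof}
If $f$ is a Casimir function, then $H_f$ is vertical and is given by an equivariant function $\xi_f$ with values in $\fg$. The identity $[H_h,H_f]=0$ says that $H_h(\xi_f)=0$. If $h$ is also a Casimir function, it says that $[\xi_h,\xi_f]=0$.

Now let $\eta$ range over the rational $1$-forms on $M$ in the kernel of the Poisson tensor. The vertical fields $P(\eta,\cdot)$ give equivariant rational matrices, and these commute by the above. Equivariant rational maps $\Mat_N^d\to\Mat_N$ form a division algebra, the generic division algebra \cite{Fo}. So our matrices generate a finite field extension of $\C_\cV^{inv}$. It is separable, and hence they are simultaneously diagonalizable on a dense open set, with constant multiplicities.

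Let the $V_k$ be their joint eigenspaces. Then (a) holds. The $g_k$ are the spectral projectors of $\xi_f$ for a suitable $f$, which gives (b). A right Casimir $c$ satisfies $[\xi_f,c]=H_f(c)=0$, which gives (c).
\end{proof}

Fix $v_0\in\cV^\circ$ and a small analytic neighbourhood $M_0$ of its image in $M$. Let $\cS$ be the set of points over $M_0$ at which $g_k=g_k(v_0)$ for all $k$. It is a principal bundle over $M_0$ for the block-diagonal subgroup $L\subset G$. Its translates foliate the preimage of $M_0$, and all $H_f$ are tangent to them. Write
\[
\fg=\fl\oplus\fm,\qquad \fl=\fz\oplus\fs,
\]
where $\fl$ is block-diagonal, $\fm$ is off-diagonal, $\fz$ is the centre of $\fl$, and $\fs=[\fl,\fl]$. Along $\cS$ we have $T\cV=T\cS\oplus\fm$. This identifies $T^*\cS$ with the covectors $\alpha$ for which $E(\alpha)\in\fl$. We call such a covector \emph{central} if $E(\alpha)\in\fz$, that is, if it annihilates $\fs$.

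Project $P|_\cS$ to $\Lambda^2T\cS$ along $\fm$, and extend the result to a $G$-invariant field $P_1$. Since $H_f$ is tangent to $\cS$, we have $P_1(df,\cdot)=H_f$. So $R=P-P_1$ is vertical. We view it as a skew map $\fg\to\fg$ by $R(\alpha,\beta)=\tr\big(R(E(\alpha))E(\beta)\big)$. On $\cS$ it satisfies $R(\fl)\subset\fm$.

\begin{lemma}\label{lem:central}
On $\cS$, the field $[P_1,P_1]$ vanishes whenever two of its arguments are central.
\end{lemma}
\begin{proof}
We first show that at each point of $\cS$ there is $\psi\in\fm$ with
\begin{equation}\label{eq:psi}
R(l)=[\psi,l]\qquad\text{for all }l\in\fl .
\end{equation}
Take a Casimir function $f$ such that $\ad\xi_f$ is invertible on $\fm$. The Lie derivative of $P$ along $H_f$ is a constant multiple of the contraction of $J$ with $df$. Evaluate it on $\alpha\in T^*\cS$ and a covector $\nu$ conormal to $\cS$. Here $l=E(\alpha)\in\fl$ and $m=E(\nu)\in\fm$ are arbitrary. The Lie derivative of $P_1$ is tangent to $\cS$ and contributes nothing. That of $R$ is $\pm\ad\xi_f$ applied to $R$. Since $[\xi_f,l]=0$, we obtain
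\[
\tr\big(R(l)[\xi_f,m]\big)=\tr\big([l,m]\,y\big),
\]
where $y=0$ in case (A) and $y$ is a constant multiple of $Y(df)$ in case (B). Only the off-diagonal part $y_\fm$ of $y$ matters. As $\ad\xi_f$ commutes with $\ad l$, we get \eqref{eq:psi} with $\psi=-(\ad\xi_f)^{-1}y_\fm$.

Now take $\alpha^1,\alpha^2,\alpha^3\in T^*\cS$, two of them central. The matrices $l_i=E(\alpha^i)$ commute pairwise. We have
\[
[P_1,P_1]=[P,P]-2[P_1,R]-[R,R],
\]
and we check that each term on the right vanishes on this triple.

In case (B), every term of $[P,P](\alpha^1,\alpha^2,\alpha^3)$ contains a commutator $[l_i,l_j]=0$. In case (A), the value is a multiple of the antisymmetrization of $\sum\tr(l_1c_1l_2c_2l_3c_3)$ in the $l_i$. All these matrices are block-diagonal by Lemma \ref{lem:blocks}(c), and two of the $l_i$ are scalar on each block. So the antisymmetrization is zero.

Write $R=\sum r^{ab}e_a\wedge e_b$ in a basis of $\fg$ adapted to $\fl\oplus\fm$. Since $P_1$ is invariant,
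\begin{equation}\label{eq:mixed}
[P_1,R]=\pm\sum P_1(dr^{ab},\cdot)\wedge e_a\wedge e_b .
\end{equation}
Only the terms with $e_a,e_b\in\fl$ can contribute. Their coefficients $r^{ab}$ vanish on $\cS$, and $P_1$ is tangent to $\cS$. So they contribute nothing.

Invariant vertical fields are bracketed pointwise in $\fg$. Hence the value of $[R,R]$ is a multiple of the cyclic sum of $\tr(l_1[R(l_2),R(l_3)])$. By \eqref{eq:psi}, this term equals
\[
-\tr\big(\psi\,(\ad l_3\,\ad l_1\,\ad l_2)\psi\big).
\]
It is zero, because a product of three commuting skew operators is skew.
\end{proof}

\subsection{Bracket}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\mathcal H\subset T\cS$ be the distribution spanned by $\fz$ and all the fields $H_f$. It is $L$-invariant and involutive. It projects onto the tangent spaces of the symplectic leaves of $M_0$, and its vertical part is $\fz$ by Lemma \ref{lem:blocks}(a). So it has constant rank and meets $\fs$ trivially.

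The restriction map $\mathcal H^\perp\to\fs^*$ is therefore onto. Its kernel consists of horizontal covectors, which pair to zero with $\mathcal H^\perp$ under $P_1$. Hence there is a unique $L$-invariant vertical field $R'$ with values in $\Lambda^2\fs$ such that
\[
P_2=P_1-R'\quad\text{vanishes on }\mathcal H^\perp\times\mathcal H^\perp .
\]
We still have $P_2(df,\cdot)=H_f$. Every term of $[R',R']$ has at least two factors in $\fs$, and the same holds for $[P_1,R']$ by the analogue of \eqref{eq:mixed}. So Lemma \ref{lem:central} remains true for $P_2$.

To check the Jacobi identity for $P_2$, choose local coordinates on $\cS$ of three kinds:
\begin{itemize}
\item coordinates $u_i$ on $M_0$;
\item $\dim\fs$ functions $y_j$ that are constant along $\mathcal H$ and whose differentials restrict to a basis of $\fs^*$;
\item $\dim\fz$ logarithms $\tau_k$ of independent characters of $L$, in a trivialization $\cS\cong M_0\times L$.
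\end{itemize}
The covectors $du_i$ and $d\tau_k$ are central. So it remains to treat triples $(y_i,y_j,w)$, where $w$ is any coordinate. By construction, the $P_2$-brackets $\{y_i,y_j\}$ and $\{y_i,u_k\}$ vanish. Thus $y_i$ commutes with every function annihilated by $\fz$. For $\zeta\in\fz$ the function $\zeta(w)$ is constant and $\zeta(y_j)=0$. Since $P_2$ is invariant, $\{y_j,w\}$ is annihilated by $\fz$. Hence all three terms of the Jacobiator of $(y_i,y_j,w)$ vanish.

Extend $P_2$ from $\cS$ by $G$-invariance. The extension is tangent to the translates of $\cS$ and is Poisson on each of them, so it is Poisson.

Finally, $P_2$ is rational. The projectors $g_k$ are defined over a finite Galois extension of $\C_\cV$. The tangent distribution $\bigcap\ker dg_k$ of the foliation, the subspaces $\fm,\fz,\fs,\mathcal H$, and then $P_1$ and $P_2$, are obtained from $P$ and the $g_k$ by linear algebra over this extension. None of them depends on the numbering of the $g_k$. So $P_2$ is Galois-invariant, and it is the required Poisson extension.
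\end{proof}

\section{Examples of obstructions}\label{sec:examples}

\subsection{A bracket without regular extensions}
On $\C\langle x,y\rangle$ define a biderivation by
\begin{equation}\label{eq:cubic}
\begin{aligned}
\db{x,x}&=x^2y\otimes1-1\otimes x^2y+x\otimes xy-xy\otimes x,\\
\db{x,y}&=yxy\otimes1+y\otimes xy-xy\otimes y,\\
\db{y,x}&=-1\otimes yxy-xy\otimes y+y\otimes xy,\\
\db{y,y}&=y\otimes y^2-y^2\otimes y .
\end{aligned}
\end{equation}
It was suggested by the Poisson structures on moduli spaces of sheaves on $\mathbb P^2$ attached to plane cubics \cite{Bo}, but the proof below does not use them.

\begin{proposition}\label{prop:regular}
Formulas \eqref{eq:cubic} define a modified double Poisson bracket. For every $N\geq2$ it has no regular Poisson extension, invariant or not.
\end{proposition}
\begin{proof}
The induced form $Q$ is skew-symmetric. For a covector $\tr(\alpha\,dx+\beta\,dy)$ put
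\[
e=[x,\alpha]+[y,\beta],\qquad\gamma=\alpha x+\beta y,\qquad w=y\gamma-xy\alpha .
\]
Expanding \eqref{eq:cubic} shows that $Q$ sends this covector to the vector
\begin{equation}\label{eq:field}
\delta x=-xw+exy,\qquad\delta y=y^2\alpha x+[w,y].
\end{equation}

We compare $Q$ with a Poisson structure. The matrices $q=xyx^{-2}$ and $p=x^{-1}q^{-2}$ are equivariant birational coordinates. Let $P_0$ be the canonical structure, which sends $\tr(a\,dp+b\,dq)$ to $(\delta p,\delta q)=(b,-a)$. Pass to the coordinates $X=pq^2=x^{-1}$ and $q$. Then $P_0$ sends $\tr(a\,dX+b\,dq)$ to
\[
\delta q=-q^2a,\qquad \delta X=qbq-eq+[qa,X],
\]
where $[X,a]+[q,b]$ equals $e$ by equivariance. Since $y=x^{-1}qx^2$, the chain rule gives $a=xe-x^2\gamma x^{-1}$ and $b=x^2\beta x^{-1}$.

Put $\psi=qx=xyx^{-1}$ and $\zeta=[\psi,e]$. Substituting into $\delta x=-x\,\delta X\,x$ and $\delta\psi=\delta q\,x+q\,\delta x$, we find
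\begin{equation}\label{eq:deltapsi}
\delta x=-xw+exy+[\zeta,x],\qquad\delta\psi=xy^2\alpha-\psi\zeta .
\end{equation}
Differentiating $xy=\psi x$ then gives $\delta y=y^2\alpha x+[w,y]+[\zeta,y]$. So this vector differs from \eqref{eq:field} by the infinitesimal conjugation by $\zeta$. In other words, on two covectors with matrices $e,e'$,
\begin{equation}\label{eq:P0}
P_0-Q=\tr(\psi[e,e']).
\end{equation}
Thus $P_0$ is a Poisson extension for every $N$. Since the free algebra is separated by its representations, \eqref{eq:jacobi} follows. The skew-symmetry of $Q$ gives \eqref{eq:skew} in the same way.

Suppose that $P'$ is a regular Poisson extension. On the open set of modules with only scalar endomorphisms, the vertical vectors form a subbundle, and $P'-Q=r(e,e')$ for a regular function $r$ with values in $\Lambda^2\fg$. The complement of this set has codimension at least two. Indeed, for $N\geq3$ it lies in the non-simple locus, and for $N=2$ it consists of the commuting pairs. Hence $r$ is polynomial.

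Let $H=H_{\tr x}$. Taking $\alpha=1$ and $\beta=0$ in \eqref{eq:field} and \eqref{eq:deltapsi} gives
\[
H(x)=x^2y-xyx,\qquad H(y)=2yxy-xy^2,\qquad H(\psi)=xy^2 .
\]
This field is $G$-invariant and Hamiltonian for both $P'$ and $P_0$. So it annihilates the coefficients of the vertical field $P'-P_0$. Choose constant $l,l'\in\fg$ whose commutator is the matrix unit $e_{21}$. By \eqref{eq:P0}, the polynomial $\rho=r(l,l')$ satisfies $H(\rho)=(xy^2)_{12}$.

The field $H$ raises the bidegree in $(x,y)$ by $(1,1)$. So the component $\tr(my)$ of $\rho$ of bidegree $(0,1)$ satisfies
\[
\tr\big(m(2yxy-xy^2)\big)=(xy^2)_{12}.
\]
Setting $y=1$ gives $m=e_{21}$. Then $(yxy)_{12}=(xy^2)_{12}$ identically, which fails for $x=e_{12}$ and $y=e_{22}$.
\end{proof}

\subsection{A bracket without rational extensions}
Let $\cA=\Mat_3(\C[z])$, a prime and formally smooth algebra. Put $\chi(z)=\operatorname{diag}(0,1,z)$, $z_1=z\otimes1$, $z_2=1\otimes z$, and define
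\begin{gather*}
\Delta(a)=\Big(\chi(z_1)\otimes\frac{a(z_2)-a(z_1)}{z_2-z_1}\Big)\sum_{j,k}e_{kj}\otimes e_{jk},\\
\db{a,b}=\Delta(a)(1\otimes b)-(b\otimes1)\Delta(a).
\end{gather*}

\begin{proposition}\label{prop:rational}
This is a modified double Poisson bracket. For $N=3$ it has no Poisson extension, invariant or not.
\end{proposition}
\begin{proof}
With $s=(\chi\otimes1)\sum e_{kj}\otimes e_{jk}$ we have $(z_2-z_1)\Delta(a)=(1\otimes a)s-s(a\otimes1)$. Hence $\Delta(ab)=(1\otimes a)\Delta(b)+\Delta(a)(b\otimes1)$, and both Leibniz rules follow. Multiplying the tensor factors gives
\[
\{a,b\}=\frac{d\tr a}{dz}\,[\chi,b].
\]
This is a commutator, so \eqref{eq:skew} holds and $\{\{a,b\},c\}=0$. The derivations $\{a,\cdot\}$ commute, so \eqref{eq:jacobi} holds too.

Here $\Rep_3(\cA)=PGL_3\times\C$, where $(g,\lambda)$ sends $a$ to $g\,a(\lambda)g^{-1}$. The field $H=H_\lambda$ is given by $H(g)=g\chi(\lambda)$ and $H(\lambda)=0$. The functions $t_1=g_{12}/g_{11}$ and $t_2=g_{13}/g_{11}$ satisfy $H(\log t_1)=1$ and $H(\log t_2)=\lambda$. For a Poisson extension, the rational function $\rho=\{t_1,t_2\}/(t_1t_2)$ would therefore satisfy
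\[
H(\rho)=\{\log t_1,\lambda\}=-1 .
\]
Restrict $\rho$ to a hypersurface $\lambda=n$, $n\in\mathbb Z$, on which it is generically defined. There $H$ generates the action $g\mapsto g\operatorname{diag}(1,u,u^n)$ of $\C^*$. On a generic orbit we obtain a rational function of $u$ with derivative $-1/u$, which is impossible.
\end{proof}

\section{Conclusion and discussion}

For localized free algebras, the Jacobi identity \eqref{eq:jacobi} alone makes every representation space birationally Poisson, compatibly with the Hamiltonian flows of \cite{A}. Proposition \ref{prop:regular} shows that ``birationally'' cannot be removed, and Proposition \ref{prop:rational} shows that some hypothesis on the algebra is necessary.

The absence of zero divisors entered twice: in the dichotomy of Theorem \ref{thm:form}, and through the generic division algebra in Lemma \ref{lem:blocks}. We do not know whether Theorem \ref{thm:main} holds for all finitely generated formally smooth domains. We also leave open the description of the brackets that have regular extensions for every $N$.

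\end{document}
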